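\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Torsion in abelian groups from sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
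Let $M(\cH)$ be the incidence matrix, with alternating signs, of a random $k$-uniform hypergraph. Newman showed that its cokernel is torsion-free with high probability when the expected degree tends to infinity. We determine the torsion at every constant expected degree other than the $k$-XORSAT threshold. Below the threshold there is none. Above it the torsion subgroup is $(\Z/2\Z)^X$, where $X$ is asymptotically Poisson with an explicit positive mean. We also settle the conjecture of \L uczak and Peled on torsion in random simplicial complexes: it is true below the critical density and false above it.
\end{abstract}

\section{Introduction}

Fix $k \geq 3$. Given a $k$-uniform hypergraph $\cH$ on $[n]$, let $M(\cH)$ be the integer matrix with a row for each vertex and a column for each edge, in which the column of $e = \{v_1 < \cdots < v_k\}$ is $m_e = \sum_i (-1)^{i+1}\mathbf{1}_{v_i}$. This paper concerns the torsion subgroup of $\coker(M(\cH))$ when $\cH \sim \cH_k(n,p)$, that is, when each $k$-set is an edge independently with probability $p$.

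Newman \cite{Newman} introduced this random group as a model for the homology of the Linial--Meshulam--Wallach complex $Y_d(n,p)$ \cite{LM, MW}, which has $n$ vertices, a complete $(d-1)$-skeleton, and each $d$-face with probability $p$. Aronshtam, Linial, and Peled \cite{AL, LP} found the constant $c_d$ such that the top rational Betti number of $Y_d(n,c/n)$ becomes of order $n^d$ as $c$ passes $c_d$. In experiments, a very large torsion group appears in $H_{d-1}$ near this point and quickly disappears \cite{KLNP}. This \emph{torsion burst} has been expected to be the only source of torsion.

\begin{conjecture}[\L uczak and Peled \cite{LP2}]\label{conj}
Let $d \geq 2$. If $|np - c_d|$ is bounded away from $0$, then $H_{d-1}(Y_d(n,p);\Z)$ is asymptotically almost surely (a.a.s.) torsion-free.
\end{conjecture}

Experiments show a similar burst for $M(\cH)$, and the main result of \cite{Newman} excludes torsion far above it.

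\begin{theorem}[Newman \cite{Newman}]\label{newman}
If $p = \omega(1/n^{k-1})$ and $\cH \sim \cH_k(n,p)$, then $\coker(M(\cH))$ is a.a.s.\ torsion-free.
\end{theorem}

It is also observed in \cite{Newman} that there is no torsion when $\cH$ has an empty 2-core. This leaves open every constant expected degree from the 2-core threshold upward.

In that range a good deal is known over a single fixed field. Over $\Z/2\Z$ the columns become dependent at the $k$-XORSAT threshold \cite{DM, PS}, and the rank is studied in \cite{CFP} and, beyond the threshold, in the recent paper \cite{CR}. For closely related choices of the nonzero entries, the threshold is known over every finite field \cite{ACGM, CKKR} and the asymptotic rank over every field \cite{CEGHR}. Systems over a fixed finite ring are treated in \cite{GM}. Such results do not determine the torsion, which may involve primes that are exponentially large in $n$.

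To state our result we need some constants. For $c \geq 0$ and $b \in [0,1]$ put
\[
\Phi_c(b) = (1-b)\bigl(1 - \log(1-b)\bigr) - \frac{c}{k}(1 - b^k), \qquad \Phi_c(1) = 0,
\]
and let $c^*$ be the largest $c$ for which $\Phi_c$ attains its maximum at $0$. This is the $k$-XORSAT threshold in terms of expected degree, and it equals the constant $c_{k-1}$ above. For $k = 3$ it is about $2.754$. For $c > c^*$ let $\alpha$ be the largest root of $\alpha = 1 - \exp(-c\alpha^{k-1})$, and put
\[
\theta = (k-1)c\,\alpha^{k-2}(1-\alpha), \qquad
\kappa_\ell = \int_{[0,1]^\ell} \prod_{i \in \Z/\ell\Z} \bigl(1 - 2|x_i - x_{i+1}|\bigr)^{k-2}\,dx .
\]
We will see that $0 < \theta < 1$, and clearly $|\kappa_\ell| < 1$ for $\ell \geq 2$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $k \geq 3$ and $\cH \sim \cH_k(n,p)$, where $p\binom{n-1}{k-1} \to c < \infty$.
\begin{enumerate}
\item[(a)] If $c < c^*$, then $\coker(M(\cH))$ is a.a.s.\ torsion-free.
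\item[(b)] If $c > c^*$, then a.a.s.\ the torsion subgroup of $\coker(M(\cH))$ is $(\Z/2\Z)^X$, where $X$ converges in distribution to a Poisson variable with mean
\[
\lambda = \sum_{\ell \geq 2} \frac{\theta^\ell}{4\ell}(1 - \kappa_\ell) > 0 .
\]
\end{enumerate}
\end{theorem}

Combining this with Theorem \ref{newman} along subsequences describes the torsion everywhere outside the critical window.

\begin{corollary}\label{cor}
If $p\binom{n-1}{k-1}$ is bounded away from $c^*$, then a.a.s.\ every nonzero torsion element of $\coker(M(\cH))$ has order $2$. The cokernel is a.a.s.\ torsion-free if and only if $p\binom{n-1}{k-1}$ has no limit point in $(c^*,\infty)$.
\end{corollary}

The 2-torsion in part (b) comes from short cycles of degree two vertices in the 2-core. In a simplicial complex a M\"obius strip can play the same role. Together with the proof of part (a), this decides Conjecture \ref{conj}.

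\begin{theorem}\label{complexes}
Let $d \geq 2$ and $Y \sim Y_d(n,p)$, where $np \to c < \infty$.
\begin{enumerate}
\item[(a)] If $c < c_d$, then $H_{d-1}(Y;\Z)$ is a.a.s.\ torsion-free.
\item[(b)] If $c > c_d$, then with probability bounded away from $0$ the group $H_{d-1}(Y;\Z)$ has an element of order $2$.
\end{enumerate}
\end{theorem}

\section{Outline of the proof of Theorem \ref{main}}

We do not take a union bound over primes. Instead we add the columns one at a time and show that, for a deterministic reason, all large primes together affect only a small fraction of the steps. The remaining primes are finite in number and can be treated separately. Several of the lemmas apply to hypergraphs and complexes alike, so we state them in a common setting.

\begin{definition}
A \emph{host} is a $k$-uniform hypergraph $\cE$ (depending on $n$) on a set $V$ of $N$ vertices, with a vector $m_e \in \{0,\pm 1\}^V$ of support $e$ for each edge $e$. We require that every vertex lie in exactly $\Delta \geq 1$ edges and that any two vertices lie in at most $\gamma\Delta$ common edges, where $\gamma \to 0$. We write $\cE_p$ for the random hypergraph that keeps each edge with probability $p$, and $M(\cE_p)$ for the matrix with columns $m_e$, $e \in \cE_p$.
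\end{definition}

The complete $k$-uniform hypergraph is a host with $\gamma = (k-1)/(n-1)$. The first lemma deals with one field at a time.

\begin{lemma}\label{rank}
For any host and any fixed field $\F$, if $p\Delta \to c \in (0,\infty)$ then
\[
\E \dim \coker_\F(M(\cE_p)) \leq \bigl(\max \Phi_c + o(1)\bigr)N .
\]
\end{lemma}

The second deals with the large primes. It is a version, along a sequence of columns, of the Hadamard bound on the size of the torsion subgroup \cite{Soule}. That bound was applied to random complexes in \cite{HKP, LP2} and is also used in \cite{Newman}.

\begin{lemma}\label{volume}
Let $m_1, \ldots, m_t \in \Z^N$ have Euclidean norm at most $\sqrt{k}$. Put $G_i = \Z^N/\langle m_1, \ldots, m_i \rangle$ and let $x_i$ be the class of $m_i$ in $G_{i-1}$. For every $Q \geq 2$, each of the following holds for at most $N\log k/(2\log Q)$ indices $i$:
\begin{enumerate}
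\item[(i)] $x_i$ has infinite order and lies in $qG_{i-1}$ for some prime $q > Q$;
\item[(ii)] $x_i$ has finite order greater than $Q$.
\end{enumerate}
\end{lemma}

Below the threshold we rule out linear relations among the columns, according to the size of their support.

\begin{lemma}\label{smallrelations}
If $p = O(1/n^{k-1})$, there is $\delta > 0$ such that a.a.s.\ every nonempty set of at most $\delta n$ edges of $\cH_k(n,p)$ covers some vertex exactly once.
\end{lemma}

\begin{lemma}\label{largerelations}
For any host and any $\delta > 0$, if $p\Delta \to c < c^*$ then a.a.s., for all primes $q$ simultaneously, every vector in $\ker_{\Z/q\Z}(M(\cE_p))$ has support of size at most $\delta N$.
\end{lemma}

Above the threshold we work in the 2-core $\cC$ of $\cH$, which is obtained by repeatedly deleting a vertex of degree at most one along with its edge, if it has one. Deleting a vertex of degree one does not change the cokernel, and deleting an isolated vertex removes a free summand. So if $\cH$ has $m$ edges and $\cC$ has $\hat n$ vertices and $\hat m$ edges, then
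\begin{equation}\label{peel}
\coker(M(\cH)) \cong \coker(M(\cC)) \oplus \Z^{(n - \hat n) - (m - \hat m)} .
\end{equation}
Write $g_v$ for the class of $\mathbf{1}_v$ in $\coker(M(\cC))$. Write $\chi$ for the common column sum of $M(\cC)$, which is $1$ for odd $k$ and $0$ for even $k$.

\begin{definition}
A \emph{stopping set} is a set of vertices of $\cC$ that no edge of $\cC$ meets in exactly one vertex. A \emph{flippable cycle} of length $\ell \geq 2$ consists of distinct vertices $v_1, \ldots, v_\ell$ of degree two in $\cC$ and distinct edges $e_1, \ldots, e_\ell$ of $\cC$ with $v_i, v_{i+1} \in e_i$, indices being taken modulo $\ell$. Its \emph{sign} is $\prod_i \bigl(-m_{e_i}(v_i)\,m_{e_i}(v_{i+1})\bigr)$. The flippable cycles are \emph{separated} if the edges of each one of length $\ell$ cover exactly $(k-1)\ell$ vertices, and these covered sets are pairwise disjoint.
\end{definition}

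Flippable cycles were identified by Achlioptas and Molloy \cite{AM}; see also \cite{IKKM}. Apart from the signs, the next lemma is close to their results, and we include a short proof of the form we need. In both of the following lemmas, $\cH$ is as in Theorem \ref{main}(b).

\begin{lemma}\label{smallstopping}
There is $\epsilon > 0$ such that a.a.s.\ the flippable cycles are separated and every stopping set of size at most $\epsilon n$ is a union of vertex sets of flippable cycles. The number of flippable cycles of sign $-1$ converges in distribution to a Poisson variable with mean $\lambda$.
\end{lemma}

\begin{lemma}\label{almostconstant}
For every $\epsilon > 0$, a.a.s.\ there is $g \in \coker(M(\cC))$ such that $\chi g = 0$ and $g_v = g$ for all but at most $\epsilon n$ vertices $v$ of $\cC$.
\end{lemma}

These lemmas imply the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
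(a) The support of a nonzero relation among the columns, over any field, covers no vertex exactly once. By Lemmas \ref{smallrelations} and \ref{largerelations}, a.a.s.\ the columns are therefore independent modulo every prime. Then every invariant factor of $M(\cH)$ is $1$.

(b) Take $\epsilon$ from Lemma \ref{smallstopping} and $g$ from Lemma \ref{almostconstant}, and put $y_v = g_v - g$. Since $\chi g = 0$, each edge $e$ of $\cC$ gives the relation $\sum_{v \in e} m_e(v) y_v = 0$. Hence $\{v : y_v \neq 0\}$ is a stopping set. It has at most $\epsilon n$ elements, so $y_v = 0$ unless $v$ is a vertex of a flippable cycle.

Adding valid relations to a presentation does not change the group. So $\coker(M(\cC))$ is generated by $g$ and the $y_v$ on flippable cycles, subject only to $\chi g = 0$ and the edge relations with all other $y_v$ set to zero. As the cycles are separated, the nontrivial edge relations are
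\[
y_{v_{i+1}} = -m_{e_i}(v_i)\,m_{e_i}(v_{i+1})\,y_{v_i},
\]
one for each edge of each cycle. Thus $\coker(M(\cC))$ is the direct sum of $\Z/\chi\Z$, a copy of $\Z$ for each cycle of sign $+1$, and a copy of $\Z/2\Z$ for each cycle of sign $-1$. Now apply \eqref{peel} and the last part of Lemma \ref{smallstopping}.
\end{proof}

We record here some facts for later use. We have $\Phi_c'(b) = b^{k-1}(c - \psi(b))$, where $\psi(b) = -\log(1-b)/b^{k-1} = \sum_{j \geq 1} b^{j-k+1}/j$ is strictly convex on $(0,1)$ and tends to infinity at both ends. Also $\Phi_c(b) - \Phi_c(0)$ increases with $c$. It follows that $\max\Phi_c = \Phi_c(0) = 1 - c/k$ for $c \leq c^*$. For $c > c^*$ it follows that $c > \min\psi$, that $\max\Phi_c = \Phi_c(\alpha)$, that $\alpha$ is continuous in $c$, and that $\psi'(\alpha) > 0$. The last inequality is equivalent to $\theta < 1$.

The number $\min\psi$ is the threshold for a nonempty 2-core. For $c > \min\psi$, if $n_2$ denotes the number of vertices of degree two in $\cC$, it is known \cite{Molloy, CW} that in probability
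\begin{equation}\label{core}
\frac{\hat n}{n} \to 1 - (1-\alpha)\bigl(1 - \log(1-\alpha)\bigr), \qquad
\frac{\hat m}{n} \to \frac{c\alpha^k}{k}, \qquad
\frac{n_2}{n} \to \frac{(1-\alpha)(c\alpha^{k-1})^2}{2} .
\end{equation}

\section{Rank over a fixed field}

In this section we prove Lemma \ref{rank}. The plan is the Aizenman--Sims--Starr scheme \cite{ASS} combined with random pinning of coordinates, as developed for random matrices in \cite{ACGM, CEGHR}. The results of those papers do not cover a general host, where the vertices of a random edge may be far from independent. We get around this by monotonicity and the AM--GM inequality.

Let $s \in (0,1]$, $h \in [0,1/2]$, and $\mu = c/(\Delta s^{k-1})$. Make the following choices independently. Put each vertex in a set $U$ with probability $s$, \emph{pin} each vertex with probability $h$, and \emph{select} each edge of $\cE$ a Poisson number of times with mean $\mu$. For $A \subseteq V$, let $K_A$ be the quotient of $\F^A$ by the vectors $m_e$ of the selected edges $e \subseteq A$ and the unit vectors of the pinned vertices of $A$. The \emph{class} of $v \in A$ is the image of $\mathbf{1}_v$ in $K_A$, and $v$ is \emph{frozen in $A$} if $v \in A$ and its class is zero. A vertex frozen in $A$ is frozen in every superset of $A$.

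\begin{claim}\label{pinning}
Fix $s$ and $L$. Let $(w_1, \ldots, w_L)$ be a random tuple of vertices, independent of the choices above, with $\Pr(w_j = x \mid w_1 = y) \leq \gamma$ for all $j \geq 2$ and all $x, y$. Let $B$ be the event that $w_1 \in U$ and its class in $K_U$ is nonzero and lies in the span of the classes of $\{w_2, \ldots, w_L\} \cap U$. Then $\int_0^{1/2} \Pr(B)\,dh \to 0$.
\end{claim}

\begin{proof}
Condition on $U$, on the selected edges, and on $w_1 = y \in U$. Give the vertices independent uniform labels in $[0,1]$, and at level $h$ pin those with label at most $h$. Let $h^*$ be the level at which $y$ becomes frozen in $U$, and let $r(h)$ be the probability of $B$ given the pins at level $h$. Fix $\eta, \xi \in (0,1/2)$.

Suppose $r(h) \geq \eta$, so that $h < h^*$. The set $\{w_2, \ldots, w_L\}$ meets a given set of $j$ vertices with probability at most $jL\gamma$. So we can greedily find $J = \lfloor \eta/(L^2\gamma) \rfloor$ disjoint values of this set for which $B$ holds. Pinning all the vertices of any one of them freezes $y$. Hence $h^* \leq h + \xi$ with conditional probability at least $1 - (1 - \xi^L)^J$, which exceeds $1/2$ for large $n$. This gives $\Pr(r(h) \geq \eta) \leq 2\Pr(h < h^* \leq h + \xi)$, and therefore $\int_0^{1/2} \E\, r(h)\,dh \leq \eta + 2\xi$. Both $\eta$ and $\xi$ are arbitrary.
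\end{proof}

Now let $W$ be either a uniformly random vertex, viewed as a singleton, or a uniformly random edge of $\cE$. The \emph{attaching edges} are the selected edges, counted with multiplicity, that meet $W$ and lie in $U \cup W$. An attaching edge is \emph{tight} if all of its vertices outside $W$ are frozen in $U \setminus W$, and \emph{loose} otherwise. A vertex of $W$ is \emph{forced} if it is pinned or lies in a tight edge.

\begin{claim}\label{cavity}
Fix $s \in (0,1)$. Outside an event of probability $\zeta(h)$, where $\int_0^{1/2} \zeta(h)\,dh \to 0$, the following hold. Every attaching edge meets $W$ exactly once, only forced vertices of $W$ are frozen in $U \cup W$, and
\[
\dim K_{U \cup W} - \dim K_{U \setminus W} = \#\{\text{unforced vertices of } W\} - \#\{\text{loose edges}\} .
\]
\end{claim}

\begin{proof}
For each $u \in W$ draw a Poisson number, with mean $\mu\Delta = c/s^{k-1}$, of independent uniform edges of $\cE$ through $u$. The expected number of drawn or selected edges that meet $W$ more than once is $O(\gamma)$. So we may couple the two families so that, with probability $1 - O(\gamma)$, the drawn edges are exactly the selected edges meeting $W$ and each meets $W$ once. The number of drawn edges is bounded in probability, so we may condition on the number drawn at each vertex of $W$, taking these vertices in random order.

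For each edge drawn at $u$, list its vertices other than $u$ in random order, and let $w_1, \ldots, w_L$ be the combined list. Consider the Markov chain that moves from a vertex to a uniformly random other vertex of a uniformly random edge through it. By regularity its transition matrix is symmetric, and its entries are at most $\gamma$. For $i \neq j$ the pair $(w_i, w_j)$ is distributed as the two ends of a stationary walk of one, two, or three steps. So Claim \ref{pinning} applies with any $w_i$ in the first position.

Given $W$ and the list, the choices defining $K_{U \setminus W}$ are distributed as those defining $K_U$ conditioned on $U \cap W = \emptyset$. That event has probability at least $(1-s)^k$. Thus, outside an event whose probability has integral $o(1)$ over $h$, the $w_i \in U \setminus W$ that are not frozen in $U \setminus W$ are distinct and have linearly independent classes in $K_{U \setminus W}$.

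The space $K_{U \cup W}$ is the quotient of $K_{U \setminus W} \oplus \F^W$ by the attaching edges and the pins in $W$. The tight edges and pins span the unit vectors of the forced vertices. By the previous paragraph, the loose edges have linearly independent components in $K_{U \setminus W}$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rank}]
Put $f(s,h) = N^{-1}\E\dim K_U$. Let $v$ be a uniformly random vertex and $e$ a uniformly random edge of $\cE$, and let $\pi$ be the probability that all vertices of $e$ are frozen in $U \cup e$. Differentiate in $s$, noting that $\mu' = -(k-1)c/(\Delta s^k)$ and $|\cE| = N\Delta/k$. This gives
\begin{align}
\partial_s f &= \E\bigl[\dim K_{U \cup \{v\}} - \dim K_{U \setminus \{v\}}\bigr] + \frac{(k-1)c}{k}\Pr(m_e \neq 0 \text{ in } K_{U \cup e}) \notag \\
&\leq \E\bigl[\dim K_{U \cup \{v\}} - \dim K_{U \setminus \{v\}}\bigr] + \frac{(k-1)c}{k}(1 - \pi) . \label{derivative}
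\end{align}
In particular $\partial_s f \leq 1 + c$. Now fix $s \in (0,1)$, and let $\zeta$ be the sum of the error probabilities in Claim \ref{cavity} for the two kinds of $W$. For each vertex $u$ define
\[
a_u = \mu \cdot \#\{e' \in \cE : u \in e' \text{ and all of } e' \setminus \{u\} \text{ is frozen in } U \setminus \{u\}\}, \qquad b_u = 1 - \e^{-a_u} .
\]
We make three estimates.

First take $W = \{v\}$. Given $a_v$, the number of tight edges is Poisson with mean $a_v$. The expected number of attaching edges is $\mu\Delta s^{k-1} = c$. Adding $v$ never raises the dimension by more than one, so Claim \ref{cavity} and the Cauchy--Schwarz inequality give
\begin{equation}\label{vertexterm}
\E\bigl[\dim K_{U \cup \{v\}} - \dim K_{U \setminus \{v\}}\bigr] \leq \E\bigl[\e^{-a_v} + a_v\bigr] - c + O_s(\sqrt{\zeta}) .
\end{equation}

Second, a uniformly random edge through $v$ is a uniformly random edge of $\cE$, and all its vertices are frozen in $U \cup \{v\}$ with probability $s^{k-1}\pi$. So $c\pi$ is $\mu$ times the expected number of edges of $\cE$ through $v$ that are entirely frozen in $U \cup \{v\}$. If there is a tight edge at $v$, then $v$ is frozen, and every edge counted by $a_v$ is of this kind. Therefore
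\begin{equation}\label{pilower}
c\pi \geq \E[a_v b_v] .
\end{equation}

Third, take $W = e$ and condition on $e$ and on the choices defining $K_{U \setminus e}$. For $u \in e$, consider the event that $u$ is pinned or lies in a tight edge meeting $e$ only in $u$. These $k$ events are conditionally independent. A vertex frozen in $U \setminus e$ is frozen in $U \setminus \{u\}$, so the event for $u$ has conditional probability at most $\min(1, b'_u + h)$, where $b'_u \leq b_u$ is defined like $b_u$ with $U \setminus e$ in place of $U \setminus \{u\}$. By Claim \ref{cavity}, the AM--GM inequality, and regularity,
\begin{equation}\label{piupper}
\pi \leq \E\prod_{u \in e} b_u + kh + \zeta \leq \E[b_v^k] + kh + \zeta .
\end{equation}

Write the last term of \eqref{derivative} as $c - c/k - c\pi + (c/k)\pi$. Substituting \eqref{vertexterm}, \eqref{pilower}, and \eqref{piupper}, we obtain
\[
\partial_s f \leq \E\Bigl[\e^{-a_v}(1 + a_v) - \frac{c}{k}(1 - b_v^k)\Bigr] + ch + O_s(\sqrt{\zeta})
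= \E\,\Phi_c(b_v) + ch + O_s(\sqrt{\zeta}) .
\]
Fix $\epsilon \in (0,1/2)$, average over $h \in [0,\epsilon]$, and integrate over $s \in [\epsilon,1]$. We have $f(\epsilon,h) \leq \epsilon$, $f(1,0) \leq f(1,h) + h$, and $\max\Phi_c \geq 0$. Since $\partial_s f \leq 1 + c$, the reverse Fatou lemma yields
\[
\limsup_{n \to \infty} f(1,0) \leq \max\Phi_c + (c+2)\epsilon .
\]
Finally, $Nf(1,0)$ is the expectation in the lemma for $p = 1 - \e^{-c/\Delta}$. Here $\Delta \geq 1/\gamma \to \infty$, and changing $p$ by $o(1/\Delta)$ changes that expectation by $o(N)$.
\end{proof}

\section{Relations and stopping sets with small support}

Lemmas \ref{smallrelations} and \ref{smallstopping} involve no arithmetic and are proved by counting.

\begin{proof}[Proof of Lemma \ref{smallrelations}]
If $t$ edges cover no vertex exactly once, they cover at most $kt/2$ vertices. For $t \leq 2n/k$ the expected number of such sets of edges is at most
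\[
\binom{n}{\lfloor kt/2 \rfloor}\binom{(kt)^k}{t}p^t \leq \Bigl(C(t/n)^{k/2-1}\Bigr)^t
\]
for a constant $C$. As $k \geq 3$, the sum over $1 \leq t \leq \delta n$ is $o(1)$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smallstopping}]
Consider the bipartite vertex--edge incidence graph of $\cH$. A fixed graph with $i$ nodes and $j$ incidences has $O(n^{i-j})$ copies in it on average. So for each fixed $L$, a.a.s.
\begin{equation}\label{unicyclic}
\text{every connected subgraph with at most $L$ nodes contains at most one cycle.}
\end{equation}

\emph{The configuration model.} Given its vertex set and degree sequence, $\cC$ is uniform among the simple $k$-uniform hypergraphs with these degrees. Put $D = k\hat m$. We may assume that \eqref{core} holds, that $\sum_v \deg(v)^2 = O(n)$, and that all degrees are at most $\log n$, since the last two bounds hold a.a.s.\ already in $\cH$. By \eqref{core},
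\[
\theta_n := 2(k-1)n_2/D \to \theta < 1 .
\]
Give each vertex $v$ a set of $\deg(v)$ points, give each of $\hat m$ edges $k$ slots, and match points to slots uniformly at random. Conditioned on being simple, the result is distributed as $\cC$.

\emph{Counting cycles.} Let $Y_1$ be the number of pairs of points that belong to the same vertex and land in the same edge. Its mean is $\frac{k-1}{D-1}\sum_v \binom{\deg v}{2} = O(1)$, and by passing to subsequences we may assume that this converges to some $\lambda_1$. For $\ell \geq 2$ let $Y_\ell$ be the number of flippable cycles of length $\ell$. In terms of falling factorials,
\[
\E Y_\ell = \frac{1}{2\ell} \cdot \frac{2^\ell (n_2)_\ell\,(\hat m)_\ell\,(k(k-1))^\ell}{(D)_{2\ell}} .
\]
For fixed $\ell$ this tends to $\theta^\ell/(2\ell)$. It is also at most $\theta_n^\ell/\ell$ for every $\ell$, because $2(n_2 - i)/(D - 2i) \leq 2n_2/D$, while $k(\hat m - i)/(D - 2i - 1)$ is at most $1$ for $i \geq 1$ and at most $2$ for $i = 0$.

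In a joint factorial moment of $Y_1, \ldots, Y_L$, the disjoint families of cycles contribute the product of the means, up to $o(1)$. An overlapping family has more incidences than nodes, and such families contribute $(\log n)^{O(1)}/n$ in total. So $Y_1, \ldots, Y_L$ converge to independent Poisson variables. Two edges on the same $k$ vertices also have more incidences than nodes, as $k \geq 3$, and occur with probability $o(1)$. Hence the configuration is simple with probability $\e^{-\lambda_1} + o(1)$, and conditioning on this does not change the limit law of $Y_2, \ldots, Y_L$. By the bound on $\E Y_\ell$, the total length of all flippable cycles of $\cC$ is bounded in probability. So by \eqref{unicyclic} they are a.a.s.\ separated.

\emph{Signs.} Given the isomorphism type of $\cH$, the order of its vertices is uniformly random, and we may generate it from independent uniform labels $x_v \in [0,1]$. The factor $-m_e(u)m_e(v)$ equals $(-1)^j$, where $j$ is the number of vertices of $e$ strictly between $u$ and $v$. Its mean given $x_u$ and $x_v$ is $(1 - 2|x_u - x_v|)^{k-2}$. Separated cycles therefore have independent signs, and a cycle of length $\ell$ has sign $-1$ with probability $(1 - \kappa_\ell)/2$. The Poisson limit with mean $\lambda$ follows.

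\emph{Stopping sets.} The \emph{weight} of a vertex set is the sum of its degrees in $\cC$. A given set of $w$ points is matched to a uniformly random set of $w$ slots. So for any $x, y > 0$ the expected number of stopping sets of weight $w$ in the configuration model is at most
\[
\binom{D}{w}^{-1}(xy)^{-w}\bigl((1+x)^k - kx\bigr)^{\hat m}\prod_v \bigl(1 + y^{\deg v}\bigr) .
\]
Let $w \leq \epsilon' n$ with $\epsilon'$ small, and take $x^2 = w/((k-1)D)$ and $y^2 = w/(2n_2)$. The last two factors are then each at most $\exp(w/2 + O(w\sqrt{w/n}))$, and $(xy)^{-w} = \theta_n^{w/2}(D/w)^w$. Also $\binom{D}{w}^{-1} \leq \e w (w/\e)^w (D-w)^{-w}$. The expectation is thus at most
\[
\e w\,\theta_n^{w/2}\exp\bigl(O(w\sqrt{w/n})\bigr) \leq \e w\,\theta_*^{w}
\]
for some constant $\theta_* < 1$, if $\epsilon'$ is small enough. Consequently $\cC$ has a stopping set of weight between $w_0$ and $\epsilon' n$ with probability $O(\sum_{w \geq w_0} w\theta_*^w)$, which tends to $0$ as $w_0 \to \infty$.

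A stopping set of weight less than $w_0$, together with the edges of $\cC$ that meet it, spans a bounded subgraph of the incidence graph with minimum degree at least two. By \eqref{unicyclic} this subgraph is a disjoint union of cycles, and these are flippable. Finally, by Cauchy--Schwarz a set of at most $\epsilon n$ vertices has weight $O(\sqrt{\epsilon}\,n)$, which is at most $\epsilon' n$ for small $\epsilon$.
\end{proof}

\section{Relations and stopping sets with large support}

We begin with the deterministic lemma. It amounts to saying that the logarithm of the size of the torsion subgroup has total variation at most $N\log k$.

\begin{proof}[Proof of Lemma \ref{volume}]
Let $\Lambda_i = \langle m_1, \ldots, m_i \rangle$, and let $\bar\Lambda_i$ be the set of integer points in its real span. The torsion subgroup of $G_i$ is $T_i = \bar\Lambda_i/\Lambda_i$, and $|T_i| = \vol(\Lambda_i)/\vol(\bar\Lambda_i)$. Here $\vol$ is the covolume of a lattice in its real span, with $\vol(\{0\}) = 1$. Every sublattice of $\Z^N$ has covolume at least $1$.

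If $x_i$ has finite order $o_i$, then $\bar\Lambda_i = \bar\Lambda_{i-1}$ and $|T_i| = |T_{i-1}|/o_i$. If $x_i$ has infinite order, then $|T_i| = j_i|T_{i-1}|$, where $j_i$ is the largest integer dividing the image of $x_i$ in the free abelian group $G_{i-1}/T_{i-1}$. In this case $\vol(\Lambda_i) \leq \sqrt{k}\vol(\Lambda_{i-1})$, so
\[
j_i \leq \sqrt{k}\,\frac{\vol(\bar\Lambda_{i-1})}{\vol(\bar\Lambda_i)} .
\]
There are at most $N$ steps of the second kind and the ratios telescope, so $\prod j_i \leq k^{N/2}$. Since $|T_0| = 1 \leq |T_t|$, also $\prod o_i \leq \prod j_i \leq k^{N/2}$. In case (i) we have $j_i > Q$, and in case (ii) we have $o_i > Q$.
\end{proof}

The next proof compares two densities, in the spirit of the argument of Linial and Peled \cite{LP} over the reals.

\begin{proof}[Proof of Lemma \ref{largerelations}]
Call $e$ \emph{redundant} for a set of edges $H$ if, for some prime $q$, the vector $m_e$ lies in the span modulo $q$ of $\{m_{e'} : e' \in H \setminus \{e\}\}$. This property is increasing in $H$. Fix $c' \in (c,c^*)$ and put $p' = c'/\Delta$. Give the edges independent uniform arrival times in $[0,1]$, and let $\cE_t$ consist of those that have arrived by time $t$. Let $R$ be the number of edges of $\cE_{p'}$ that are redundant for the set of their predecessors.

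For a field $\F$, the number of edges of $\cE_{p'}$ in the $\F$-span of their predecessors is $\nu_\F = \dim\ker_\F(M(\cE_{p'}))$. By Lemma \ref{rank},
\[
\E\nu_\F \leq \bigl(c'/k - 1 + \Phi_{c'}(0) + o(1)\bigr)N = o(N) .
\]
Fix $Q \geq 2$. An edge counted by $R$ is dependent on its predecessors over $\Q$, or is dependent on them modulo a prime $q \leq Q$, or falls under case (i) of Lemma \ref{volume}. Therefore
\[
R \leq \nu_\Q + \sum_{q \leq Q} \nu_{\Z/q\Z} + \frac{N\log k}{2\log Q} .
\]
As $Q$ is arbitrary, $\E R = o(N)$.

Whether $e$ is redundant for $\cE_p$ is independent of the arrival time of $e$. If it is redundant and arrives during $(p,p']$, then it is counted by $R$. So $\E R \geq (p' - p)\sum_e \Pr(e \text{ is redundant for } \cE_p)$, and
\[
\E\,\#\{e \in \cE_p : e \text{ is redundant for } \cE_p\} \leq \frac{p}{p' - p}\,\E R = o(N) .
\]
Every edge in the support of a kernel vector, modulo any prime, belongs to this set. Markov's inequality completes the proof.
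\end{proof}

Above the threshold we sprinkle edges into the 2-core of a slightly sparser hypergraph. One round of sprinkling makes most $k$-sets have bounded order in the cokernel, and a second round makes most of them zero.

\begin{proof}[Proof of Lemma \ref{almostconstant}]
Write $\cH = \cH_1 \cup \cH_2$ as a union of independent random hypergraphs, where $\cH_1$ has expected degree $c_1 \in (c^*,c)$. Let $\cC_1$ be the 2-core of $\cH_1$ and $V_1$ its vertex set. By \eqref{core} and the continuity of $\alpha$, we can choose $c_1$ so that a.a.s.\ at most $\epsilon n/2$ vertices of $\cC$ lie outside $V_1$. Put $G_0 = \coker(M(\cC_1))$. Apply \eqref{peel} and \eqref{core} to $\cH_1$. The exponent of $\Z$ in \eqref{peel} is $(\max\Phi_{c_1} + o(1))n$ a.a.s., so Lemma \ref{rank} gives
\begin{equation}\label{fewgenerators}
\E\dim(G_0/qG_0) = o(n) \quad \text{for each fixed prime } q .
\end{equation}

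The hypergraph $\cH_2$ can be generated by a Poisson number, with mean $\Theta(n)$, of independent uniform $k$-sets. Also $|V_1| = \Theta(n)$ a.a.s. So there are $r = \Theta(n)$, not depending on $\cH_1$, and a sequence $e_1, \ldots, e_{2r}$ of independent uniform $k$-subsets of $V_1$ that a.a.s.\ all belong to $\cH_2$. In that case they are all edges of $\cC$. Put $G_i = G_0/\langle m_{e_1}, \ldots, m_{e_i} \rangle$. Fix $Q \geq 2$ and condition on $\cH_1$.

Let $\rho_i$ be the fraction of $k$-subsets $e$ of $V_1$ for which $m_e$ has order greater than $Q$, possibly infinite, in $G_i$. It is nonincreasing in $i$, and $\sum_{i < r}\E\rho_i$ is the expected number of $i \leq r$ for which $m_{e_i}$ has order greater than $Q$ in $G_{i-1}$. The order is infinite for at most $\rank G_0 \leq \dim(G_0/2G_0)$ of these steps. For the others we use Lemma \ref{volume}(ii), listing the edges of $\cC_1$ first. This gives
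\[
r\,\E\rho_r \leq \dim(G_0/2G_0) + \frac{n\log k}{2\log Q} .
\]

Let $\Gamma = \{x \in G_r : Q!\,x = 0\}$. For each prime $q \leq Q$, the $q$-part of $\Gamma$ has at most $\dim(G_0/qG_0)$ cyclic factors, each of order at most $Q!$. For $i \geq r$ let $\rho'_i$ be the fraction of $k$-subsets $e$ of $V_1$ for which $m_e$ lies in $\Gamma$ as an element of $G_r$ and is nonzero in $G_i$. This is also nonincreasing. Whenever $e_{i+1}$ is such a subset, the image of $\Gamma$ in $G_{i+1}$ is at most half as large as its image in $G_i$. Hence
\[
r\,\E\rho'_{2r} \leq \E\log_2|\Gamma| \leq \log_2(Q!)\sum_{q \leq Q}\dim(G_0/qG_0) .
\]

The fraction of $k$-subsets of $V_1$ with $m_e \neq 0$ in $G_{2r}$ is at most $\rho_r + \rho'_{2r}$. By \eqref{fewgenerators}, and since $Q$ is arbitrary, this fraction tends to $0$ in probability. There is a.a.s.\ a homomorphism $G_{2r} \to \coker(M(\cC))$ sending each $\mathbf{1}_v$ to $g_v$. So a.a.s.\ $m_e$ vanishes in $\coker(M(\cC))$ for all but an $o(1)$ fraction of the $k$-subsets of $V_1$.

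It follows that almost all $(k+1)$-subsets $\{v_0 < \cdots < v_k\}$ of $V_1$ have $m_e = 0$ for each of their $k$-subsets $e$. The vectors obtained by omitting $v_i$ and by omitting $v_{i+1}$ differ by $\pm(\mathbf{1}_{v_i} - \mathbf{1}_{v_{i+1}})$, so for these subsets $g_{v_0} = \cdots = g_{v_k}$. Thus $g_u = g_v$ for almost all pairs in $V_1$, and a single value $g$ is taken at all but $o(n)$ vertices of $V_1$. Some $k$-set $e$ of vertices with value $g$ has $m_e = 0$ in the cokernel, and this says that $\chi g = 0$.
\end{proof}

\section{Proof of Theorem \ref{complexes}}

Call the $(d-1)$-dimensional faces \emph{ridges}. Take the ridges of the simplex on $[n]$ as vertices and its $d$-faces as edges, with $m_\sigma = \partial\sigma$. This is a host with $k = d+1$, $N = \binom{n}{d}$, $\Delta = n - d$, and $\gamma = 1/(n-d)$, and $M(\cE_p)$ is the boundary matrix $\partial_d$ of $Y$. Since $C_{d-1}/Z_{d-1}$ is free, $\coker(\partial_d)$ and $H_{d-1}(Y;\Z)$ have the same torsion subgroup.

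At $c = c^*$ the maximum of $\Phi_c$ is also attained at some $b \in (0,1)$. With $t = 1 - b$, the equations $\Phi_c'(b) = 0$ and $\Phi_c(b) = \Phi_c(0)$ read
\[
c = -\frac{\log t}{(1-t)^d}, \qquad (d+1)(1-t) + (1 + dt)\log t = 0 .
\]
These are the equations defining $c_d$ in \cite{LP}, so indeed $c^* = c_d$.

A \emph{core} is a nonempty set of $d$-faces that covers no ridge exactly once. We use two published results.

\begin{theorem}[{\cite[Theorem 4.1]{ALLM}}]\label{allm}
For every $c > 0$ there is $\delta > 0$ such that a.a.s.\ every minimal core of $Y_d(n,c/n)$ with at most $\delta n^d$ faces contains the boundary of a $(d+1)$-simplex.
\end{theorem}

\begin{theorem}[\cite{AL, LP}]\label{betti}
If $c > c_d$, then $\E\dim H_d(Y_d(n,c/n);\Q) = \Omega(n^d)$.
\end{theorem}

By monotonicity both apply when $np \to c$.

\begin{proof}[Proof of Theorem \ref{complexes}(a)]
Assume the conclusions of Theorem \ref{allm} and Lemma \ref{largerelations}, with the same $\delta$. Let $q$ be any prime and $z$ a nonzero $d$-cycle modulo $q$ with minimal support. The support is a core with at most $\delta n^d$ faces, so it contains the boundary of a $(d+1)$-simplex. By minimality $z$ is a multiple of that boundary. The cycles of minimal support span $\ker_{\Z/q\Z}(\partial_d)$, so every cycle modulo $q$ is the reduction of an integer cycle. Hence $\partial_d$ has the same rank over $\Z/q\Z$ as over $\Q$ for every $q$, and its cokernel is torsion-free.
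\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}(b)]
Fix a vertex $o$. A \emph{strip} consists of a set $S$ of $d-2$ vertices and five further vertices $u_i$, $i \in \Z/5\Z$, all different from $o$. With $S$ in a fixed order, its \emph{faces} and \emph{inner ridges} are the oriented simplices
\[
\sigma_i = [u_i, u_{i+1}, u_{i+2}, S] \qquad \text{and} \qquad \tau_i = [u_i, u_{i+1}, S] .
\]
The other $5(d-1)$ ridges of the $\sigma_i$ are \emph{outer}. For $d = 2$ this is the five-vertex M\"obius strip. Call a strip \emph{good} if
\begin{enumerate}
\item the $d$-faces of $Y$ that contain an inner ridge are exactly the five $\sigma_i$, and
\item for every outer ridge $\tau$, the chain $\partial[o,\tau]$ is a rational combination of boundaries of $d$-faces of $Y$ that contain no inner ridge.
\end{enumerate}

\emph{A good strip forces 2-torsion.} Each $\sigma_i$ contains exactly two inner ridges. So by (1) the indicator function of the inner ridges is a cocycle of $Y$ modulo $2$. Suppose there is no 2-torsion. Then $\partial_d$ has the same rank over $\Z/2\Z$ as over $\Q$, so this cocycle is the reduction of an integer cocycle $x$. For each oriented ridge $\tau$ not containing $o$, put $y(\tau) = x(\partial[o,\tau])$. By (2), $y$ vanishes on the outer ridges. Each $y(\tau_i)$ is odd, because $\tau_i$ is the only inner ridge of $[o,\tau_i]$. The cone $[o,\partial\sigma_i]$ has boundary $\partial\sigma_i$, so
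\[
y(\tau_i) + y(\tau_{i+1}) = y(\partial\sigma_i) = x(\partial\sigma_i) = 0 \qquad (i \in \Z/5\Z) .
\]
As five is odd, all $y(\tau_i)$ are zero, which is a contradiction.

\emph{Good strips occur.} Let $\omega$ be the probability that the boundary of a given $d$-simplex on $n-3$ vertices is a rational combination of boundaries of other $d$-faces of $Y_d(n-3,p)$. The dimension of $H_d$ is at most the number of faces that lie in the support of a cycle, and in $Y_d(n-3,p)$ this number has mean $\omega p\binom{n-3}{d+1}$. So $\omega$ is bounded away from $0$ by Theorem \ref{betti}.

Fix a strip and an outer ridge $\tau$, and delete the three vertices of the strip that are not in $\tau$. The remaining vertex set contains $o$ and $\tau$ but no inner ridge. So the condition on $\tau$ in (2) has probability at least $\omega$. These conditions are increasing events, and by Harris's inequality (2) holds with probability at least $\omega^{5(d-1)}$. Condition (1) depends on a disjoint set of faces and has probability at least $p^5(1-p)^{5n} = \Omega(n^{-5})$. There are $\Theta(n^{d+3})$ strips, so the number $Z$ of good strips satisfies $\E Z = \Omega(n^{d-2})$.

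Two strips with $j$ common faces have at least $j$ common vertices. Using only that the faces of a good strip are present, we get
\[
\E Z^2 = O\Bigl(\sum_{j=0}^5 n^{2(d+3)-j}p^{10-j}\Bigr) = O(n^{2d-4}) .
\]
Therefore $\Pr(Z > 0) \geq (\E Z)^2/\E Z^2$ is bounded away from $0$.
\end{proof}

\section{Concluding remarks}

For $k = 3$ the mean $\lambda$ has a closed form. The kernel $1 - 2|x-y|$ on $[0,1]$ has eigenfunctions $\e^{\pi i j x}$, for odd $j \in \Z$, with eigenvalues $4/(\pi j)^2$, and $\kappa_\ell$ is the sum of the $\ell$th powers of these eigenvalues. The product formula for the cosine then shows that for $c > c^*$ the probability that the cokernel is torsion-free tends to
\[
\e^{-\lambda} = \left(\frac{1-\theta}{\cos^2\sqrt{\theta}}\right)^{1/4} .
\]
Just above the threshold this is about $0.95$.

The upper bound in Lemma \ref{rank} matches the formula of Linial and Peled \cite{LP} for the real Betti numbers of $Y_d(n,c/n)$. Since Betti numbers over $\Z/q\Z$ are at least those over $\Q$, the two differ by $o(n^d)$ in expectation for every fixed $q$ and $c$. The problem of finding these Betti numbers modulo $q$ is discussed, for $d = 2$, by M\'esz\'aros \cite{Meszaros}.

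Two questions remain. We have proved nothing inside the critical window, and in particular we have not proved that the torsion burst occurs. We have also not determined the full torsion subgroup of $H_{d-1}(Y_d(n,c/n);\Z)$ for $c > c_d$. For $d = 2$ it is natural to expect an analogue of Theorem \ref{main}(b). For $d \geq 3$ the expected number of good strips has order $n^{d-2}$, which suggests that the torsion is much larger.

\end{document}
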